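# A short proof of Eskin's uniqueness theorem for the non-abelian Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin proved that a compactly supported matrix connection and Higgs field in the plane are determined, up to gauge, by their non-abelian Radon transform. We give a short, self-contained proof. Integration by parts and Rellich's theorem show that the obstruction to uniqueness is a finite-dimensional vector space. Two commuting multiplication operators act on this space. A common eigenvector would be supported on a line, so the space is zero. No holomorphic integrating factors, Riemann–Hilbert problems or loop group factorizations are needed. The proof also works for Lipschitz coefficients.

## 1. Introduction

### The theorem

Fix $R>0$. A *field* is a function

$$A(x,\theta)=A_0(x)+\theta_1A_1(x)+\theta_2A_2(x),\qquad (x,\theta)\in\mathbb R^2\times S^1,$$

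where the $A_j$ are smooth functions with values in complex square matrices, supported in $|x|<R$. Put $X=\theta\cdot\nabla_x$, and let $c_A(x,\theta)$ be the solution of

$$Xc_A=Ac_A,\qquad c_A(x+s\theta,\theta)=I\quad\text{for }s\ll0 .$$

This is a linear ordinary differential equation on each line, so $c_A$ is smooth and invertible. The *non-abelian Radon transform* of $A$ is

$$S(A)(x,\theta)=\lim_{s\to+\infty}c_A(x+s\theta,\theta).$$

**Theorem 1** (Eskin [E, Theorem 1.1]). *Let $A$ and $B$ be $m\times m$ fields with $S(A)=S(B)$. Then there is a smooth $g:\mathbb R^2\to GL(m,\mathbb C)$, equal to $I$ for $|x|\ge R$, such that*

$$B_0=gA_0g^{-1},\qquad B_j=gA_jg^{-1}+(\partial_{x_j}g)\,g^{-1}\quad(j=1,2).\tag{1}$$

There is no smallness or symmetry assumption.

### Previous results

Vertgeim [V], Sharafutdinov [Sh], Finch and Uhlmann [FU] and Novikov [N] proved uniqueness under smallness assumptions. Novikov also showed that uniqueness can fail without compact support. I know of two proofs of the full theorem.

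1. **Eskin's proof** [E] rests on a difficult theorem of Eskin and Ralston [ER]. That theorem provides solutions of $Xc=Ac$ that extend holomorphically and invertibly to complex directions, called matrix holomorphic integrating factors. Eskin matches the factors for $A$ and $B$ by analytic continuation and then uses uniqueness in a Riemann–Hilbert problem.

2. **The proof of Paternain and Salo** [PS] is the simpler of the two, and it covers all simple surfaces. It uses the factorization theorem for loop groups [PrS, Theorem 8.1.1], with smooth dependence on parameters, to reduce to skew-Hermitian fields. That case is a theorem of Paternain, Salo and Uhlmann [PSU1]. Its proof uses an energy identity with a connection, scalar holomorphic integrating factors that make the curvature large, and further estimates for the Higgs field $A_0$. In the plane the scalar factors are explicit, but the other steps remain.

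Bohr and Paternain [BP] gave another construction of matrix holomorphic integrating factors. It uses the Nash–Moser theorem and takes the injectivity results above as input. The recent work [EG], on unitary fields on asymptotically hyperbolic surfaces, also proceeds through holomorphic integrating factors.

### What is new

Section 2 is a complete proof of Theorem 1. Beyond calculus, Fourier series and linear ordinary differential equations, it uses two textbook facts:

- **Rellich's theorem.** A bounded subset of $H^1(\mathbb R^2\times S^1)$ whose elements are supported in a fixed compact set is precompact in $L^2$.
- **Common eigenvectors.** Two commuting operators on a nonzero finite-dimensional complex vector space have a common eigenvector.

The new step is in §2.4, where a few lines of algebra show that the obstruction space is zero once it is finite-dimensional. The analysis therefore only has to prove an estimate up to lower-order terms. In such an estimate the size and symmetry of the field are irrelevant, so the field never has to be transformed into a special form.

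Section 3, which is not needed for Theorem 1, extends the result to Lipschitz fields. As far as I know this extension is also new. Desai et al. [D, §4] noted that for non-smooth fields only small-norm uniqueness was available.

The remaining ingredients are known:

- The reduction in §2.2 is the standard pseudo-linearization, and the Proposition it leads to is a special case of a result in [PS, §5].
- Identity (3) is the flat Mukhometov–Pestov identity [M], derived by commutators as in [PSU2].
- The splitting (2), and the comparison of the norms of its two parts, go back to Guillemin and Kazhdan [GK].
- Shifting Fourier modes is the basic operation in Bukhgeim's theory of $A$-analytic functions [ABK]. The function $z-t^2\bar z$ is the usual twistor coordinate; compare [E, BP].
- Finite-dimensionality of kernels of weighted ray transforms is familiar from microlocal analysis [FSU].

## 2. Proof of Theorem 1

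### 2.1. Notation

Write $\theta=(\cos\varphi,\sin\varphi)$, $t=e^{i\varphi}$ and $z=x_1+ix_2$. With $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\bar\partial=\frac12(\partial_{x_1}+i\partial_{x_2})$, we have

$$X=t\,\partial+t^{-1}\bar\partial .\tag{2}$$

Let $\mathcal D$ be the space of smooth functions $u:\mathbb R^2\times S^1\to\mathbb C^n$ that vanish for $|x|\ge R$. Expand $u=\sum_{k\in\mathbb Z}u_k(x)t^k$ and call $u_k$ the $k$-th *mode* of $u$. Put

$$\mathcal D_j=\{u\in\mathcal D:\ u_k=0\text{ for all }k<j\}.$$

A field has only the modes $-1,0,1$. Hence both $X$ and multiplication by a field change the index of a mode by at most one.

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms on $\mathbb R^2\times S^1$. Constants $C$ depend only on $R$ and the field.

### 2.2. Reduction to a linear statement

**Proposition.** *Let $a$ be an $n\times n$ field. If $u\in\mathcal D$ and $(X-a)u\in\mathcal D_{-1}$, then $u\in\mathcal D_0$.*

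*Proof of Theorem 1, given the Proposition.* The smooth invertible matrix $G=c_Bc_A^{-1}$ satisfies

$$XG=BG-GA .$$

If $|x|\ge R$, at least one of the half-lines $\{x-s\theta:s\ge0\}$ and $\{x+s\theta:s\ge0\}$ misses the open disc of radius $R$. In the first case $c_A=c_B=I$ at $(x,\theta)$. In the second case $c_A=S(A)=S(B)=c_B$ there. So $G=I$ for $|x|\ge R$.

Regard $u=G-I$ as an element of $\mathcal D$, with $n=m^2$. Let $a$ be the $n\times n$ field that acts on $m\times m$ matrices by $M\mapsto BM-MA$. Then

$$(X-a)u=B-A,\qquad (X-\bar a)\bar u=\bar B-\bar A,$$

where bars denote entrywise complex conjugation. Both right-hand sides lie in $\mathcal D_{-1}$. By the Proposition, neither $u$ nor $\bar u$ has negative modes. Thus $u=u_0$, and $G=g(x)$ is independent of $\theta$.

Comparing the coefficients of $1,\theta_1,\theta_2$ in $Xg=Bg-gA$ gives (1). ∎

To prove the Proposition, put

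$$L=X-a,\qquad E=\{u\in\mathcal D:\ Lu\in\mathcal D_{-1}\}.$$

Then $\mathcal D_0\subset E$, and we must show that $E/\mathcal D_0=0$.

### 2.3. The quotient is finite-dimensional

Let $V=\partial_\varphi$. The first lemma is classical and does not involve the field.

**Lemma 1.** *For $w\in\mathcal D$ we have $\|w\|_1\le C\|VXw\|$.*

*Proof.* Let $Y=[V,X]=-\sin\varphi\,\partial_{x_1}+\cos\varphi\,\partial_{x_2}$. Then $[X,Y]=0$ and $[V,Y]=-X$, so

$$[XV,VX]=[XV,Y]=-X^2 .$$

Since $X$ and $V$ are skew-symmetric,

$$\|VXw\|^2-\|XVw\|^2=\langle[XV,VX]w,w\rangle=\|Xw\|^2.\tag{3}$$

Hence $Xw$, $XVw$ and $Yw=VXw-XVw$ all have norm at most $2\|VXw\|$.

Integration along lines gives $\|q\|\le2R\|Xq\|$ for every $q\in\mathcal D$. Taking $q=w$ and $q=Vw$ bounds the two remaining terms in

$$\|w\|_1^2=\|w\|^2+\|Vw\|^2+\|Xw\|^2+\|Yw\|^2 .\qquad∎$$

**Lemma 2.** *The space $E/\mathcal D_0$ is finite-dimensional.*

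*Proof.* Let $K$ be the space of those $v\in E$ that have only negative modes. For $u\in E$, the function $\sum_{k\ge0}u_kt^k$ lies in $\mathcal D_0\subset E$, so the rest of $u$ lies in $K$. Thus $E/\mathcal D_0\cong K$.

Let $v\in K$ and $f=Lv$. Then $f$ has no positive modes and lies in $\mathcal D_{-1}$. So **$f$ has only the modes $-1$ and $0$.** We use this fact twice.

First, it gives $\|Vf\|\le\|f\|$. Put $w=c_a^{-1}v\in\mathcal D$, so that $Xw=c_a^{-1}f$. The matrices $c_a^{\pm1}$ and their first derivatives are bounded for $|x|\le R$. By Lemma 1,

$$\|v\|_1\le C\|w\|_1\le C\|V(c_a^{-1}f)\|\le C\|f\|.\tag{4}$$

Second, $f$ is orthogonal to $t^{-1}\bar\partial v$, which has only modes $k\le-2$. By (2),

$$f-t^{-1}\bar\partial v=t\,\partial v-av,$$

and therefore

$$\|f\|^2+\|\bar\partial v\|^2\le\big(\|\partial v\|+\|av\|\big)^2 .$$

Integration by parts gives $\|\bar\partial v\|=\|\partial v\|$. The leading terms cancel, leaving

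$$\|f\|^2\le2\|av\|\,\|\partial v\|+\|av\|^2\le C\|v\|\,\|v\|_1.\tag{5}$$

Together, (4) and (5) give

$$\|v\|_1\le C\|v\|\qquad\text{for all }v\in K.$$

By Rellich's theorem, $K$ contains no infinite $L^2$-orthonormal sequence. So $\dim K<\infty$. ∎

### 2.4. The quotient is zero

*Proof of the Proposition.* Consider the two scalar functions

$$t\qquad\text{and}\qquad h=z-t^2\bar z .$$

By (2), $Xt=0$ and $Xh=t-t=0$. Thus multiplication by either function commutes with $L$. Neither function has negative modes, so these multiplications preserve $\mathcal D_0$ and $\mathcal D_{-1}$, and hence $E$. They therefore induce two commuting operators on $E/\mathcal D_0$.

Suppose that $E/\mathcal D_0\ne0$. By Lemma 2, the two operators have a common eigenvector. That is, there are $u\in E\setminus\mathcal D_0$ and $\lambda,\mu\in\mathbb C$ with

$$(t-\lambda)u\in\mathcal D_0,\qquad(h-\mu)u\in\mathcal D_0 .$$

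Multiplication by $\bar z(t+\lambda)$ preserves $\mathcal D_0$, so

$$(z-\lambda^2\bar z-\mu)\,u=(h-\mu)u+\bar z(t+\lambda)(t-\lambda)u\in\mathcal D_0 .$$

The factor $\ell(x)=z-\lambda^2\bar z-\mu$ does not depend on $t$. Hence $\ell\,u_k=0$ for every $k<0$.

The function $\ell$ is affine in $x$, and it is not constant because $\partial\ell=1$. Its zero set is therefore contained in a line. So $u_k=0$ almost everywhere, and by continuity everywhere, for every $k<0$. This says that $u\in\mathcal D_0$, a contradiction. ∎

This completes the proof of Theorem 1.

## 3. Lipschitz fields

The estimates above involve only first derivatives of $c_a$. This gives a stronger theorem.

**Theorem 2.** *Theorem 1 remains true if the $A_j$ and $B_j$ are only Lipschitz, with $g$ of class $C^{1,1}$.*

*Proof.* For a Lipschitz field $a$, Gronwall's inequality shows that $c_a^{\pm1}$ are locally Lipschitz on $\mathbb R^2\times S^1$. The equation $Xc_a=ac_a$ holds weakly.

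Let $\mathcal H$ be the space of $H^1$ functions that vanish almost everywhere for $|x|\ge R$. Let $\mathcal H_0$ be the subspace of those with no negative modes. For $u\in\mathcal H$ we have $Lu\in L^2$, and we now put

$$E=\{u\in\mathcal H:\ (Lu)_k=0\text{ for all }k<-1\}.$$

The space $\mathcal H$ is preserved by multiplication by locally Lipschitz functions. It is also preserved by truncation of Fourier series, since different modes are orthogonal in $H^1$. We check each step of Section 2.

*Lemma 1 holds for every $w\in\mathcal H$ with $VXw\in L^2$.* Let $w^\varepsilon$ be the convolution of $w$, in $x$ only, with a standard mollifier of radius $\varepsilon<1$. The partial Fourier sums of $w^\varepsilon$ are smooth and vanish for $|x|\ge R+1$. They converge to $w^\varepsilon$ in $H^1$, and their first $x$-derivatives converge in $H^1$ as well. Apply Lemma 1 to these sums, with $R+1$ in place of $R$, and pass to the limit. Since convolution in $x$ commutes with $X$ and $V$, we get

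$$\|w^\varepsilon\|_1\le C\|VXw^\varepsilon\|\le C\|VXw\| .$$

Now let $\varepsilon\to0$.

*Lemma 2 holds for $E/\mathcal H_0$.* The function $f=Lv$ is in $L^2$ and has only two modes, so $Vf\in L^2$. Thus $w=c_a^{-1}v$ lies in $\mathcal H$, and $VXw=V(c_a^{-1}f)$ lies in $L^2$. This justifies (4). The identity $\|\partial v\|=\|\bar\partial v\|$ holds on $H^1$ by density, so (5) and the use of Rellich's theorem are unchanged.

*The argument of §2.4 gives $E=\mathcal H_0$,* because a line has measure zero.

Finally, $G-I$ is Lipschitz and vanishes for $|x|\ge R$, so it belongs to $\mathcal H$. As in §2.2, we find that $G=g(x)$, that $B_0g=gA_0$, and that $\partial_{x_j}g=B_jg-gA_j$ weakly for $j=1,2$. The right-hand side of the last equation is Lipschitz. Hence $g\in C^{1,1}$, and (1) holds everywhere. ∎

## References

[ABK] E. V. Arbuzov, A. L. Bukhgeim, S. G. Kazantsev, *Two-dimensional tomography problems and the theory of A-analytic functions*, Siberian Adv. Math. 8 (1998), 1–20.

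[BP] J. Bohr, G. P. Paternain, *The transport Oka–Grauert principle for simple surfaces*, J. Éc. polytech. Math. 10 (2023), 727–769.

[D] N. M. Desai, W. R. B. Lionheart, M. Sales, M. Strobl, S. Schmidt, *Polarimetric neutron tomography of magnetic fields: uniqueness of solution and reconstruction*, arXiv:1903.10884.

[E] G. Eskin, *On non-abelian Radon transform*, Russ. J. Math. Phys. 11 (2004), 391–408; arXiv:math/0403447.

[EG] N. Eptaminitakis, H. Grebnev, *The non-Abelian X-ray transform on simple asymptotically hyperbolic surfaces*, arXiv:2611.02264.

[ER] G. Eskin, J. Ralston, *On the inverse boundary value problem for linear isotropic elasticity and Cauchy–Riemann systems*, Contemp. Math. 348 (2004), 53–69.

[FSU] B. Frigyik, P. Stefanov, G. Uhlmann, *The X-ray transform for a generic family of curves and weights*, J. Geom. Anal. 18 (2008), 89–108.

[FU] D. Finch, G. Uhlmann, *The x-ray transform for a non-Abelian connection in two dimensions*, Inverse Problems 17 (2001), 695–701.

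[GK] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980), 301–312.

[M] R. G. Mukhometov, *The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry*, Dokl. Akad. Nauk SSSR 232 (1977), 32–35.

[N] R. G. Novikov, *On determination of a gauge field on $\mathbb R^d$ from its non-abelian Radon transform along oriented straight lines*, J. Inst. Math. Jussieu 1 (2002), 559–629.

[PrS] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

[PS] G. P. Paternain, M. Salo, *The non-Abelian X-ray transform on surfaces*, J. Differential Geom. (2024); arXiv:2006.02257.

[PSU1] G. P. Paternain, M. Salo, G. Uhlmann, *The attenuated ray transform for connections and Higgs fields*, Geom. Funct. Anal. 22 (2012), 1460–1489.

[PSU2] G. P. Paternain, M. Salo, G. Uhlmann, *Tensor tomography on surfaces*, Invent. Math. 193 (2013), 229–247.

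[Sh] V. A. Sharafutdinov, *On an inverse problem of determining a connection on a vector bundle*, J. Inverse Ill-Posed Probl. 8 (2000), 51–88.

[V] L. B. Vertgeim, *Integral geometry with a matrix weight, and a nonlinear problem of recovering matrices*, Soviet Math. Dokl. 44 (1992), 132–135.
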